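# Persistence of phase chaos in the anisotropic complex Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two-dimensional anisotropic complex Ginzburg-Landau equation show defect-free phase chaos beyond the Benjamin-Feir instability, but they cannot exclude that it is a transient. We prove that, at a small distance $\varepsilon$ beyond the instability, solutions starting near the homogeneous oscillation never create a defect in large periodic systems. For weak anisotropy both sides of the system may be as long as $\exp(\varepsilon^{-\nu})$, $\nu<1/6$, and on the infinite plane defects are excluded for a time of that order. For strong anisotropy we obtain the same conclusion in long strips, and on the borderline between the two regimes in systems of algebraic size. In each case the number of unstable wavenumbers can diverge in both directions.

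---

The complex Ginzburg-Landau equation (CGLE) describes extended media just above the onset of oscillations [1]. For a two-dimensional (2D) anisotropic medium it reads

$$\partial_tA=[1+(1+ib_1)\partial_x^2+(1+ib_2)\partial_y^2-(1+ic)|A|^2]A. \tag{1}$$

Perturbations of the homogeneous oscillation $A=e^{-ict}$ with wave vector $k$ have the growth rates

$$\Lambda_\pm=-1-k^2\pm\sqrt{1-2cB-B^2},\qquad B=b_1k_1^2+b_2k_2^2. \tag{2}$$

Long waves along $x$ grow when $1+b_1c<0$. Just beyond this Benjamin-Feir (BF) instability one observes phase chaos (PC), a disordered state with $|A|$ close to 1. Further out, zeros of $A$ (defects) appear.

Whether PC lasts, or merely produces defects too rarely to be seen, has been studied numerically in 1D [2–4] and in the isotropic 2D case [5]. Faller and Kramer [6] simulated Eq. (1) with the $y$ direction stable. They found that anisotropy enlarges the range of PC, and they proposed that the 2D state ("PCII") is a phase distinct from defect chaos. Their motivation was the strongly anisotropic regime $(b_1-c)(b_2-c)<0$, and many of their runs were made on its border $b_2=c$. Handwerk et al. [7] later derived anisotropic phase equations by multiple scales and tested them numerically.

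The closest rigorous result known to us is that of van Baalen [8]. For the 1D CGLE with $b^2<1/2$ and $1+bc=-\varepsilon$, he showed that suitably prepared even perturbations stay free of zeros if the period is at most of order $\varepsilon^{-37/64}$. Much larger systems can be handled in the limiting 1D Kuramoto-Sivashinsky equation [9,10]. On the line, its finite-energy phase gradients grow at most like a power of $\log t$ [11]. That equation, however, omits the terms responsible for the breakdown of PC [2]. We know of no corresponding result for the BF-unstable CGLE in 2D.

Here we treat the full Eq. (1). Fix $c<0$ and $b_2$ with $D=1+b_2c>0$, and choose $b_1$ so that $1+b_1c=-\varepsilon$. Up to complex conjugation, this covers every anisotropy for which $x$ is the first direction to become unstable. Consider any $C^1$ initial field with

$$\big||A_0|-1\big|+|\nabla A_0|\le\varepsilon\quad\text{everywhere}. \tag{3}$$

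No symmetry is imposed, and the phase may wind.

**Theorem.** In each of the following cases there are $C,\varepsilon_0>0$, depending only on $c,b_2,\nu$, such that for $0<\varepsilon<\varepsilon_0$

$$\big||A|-1\big|\le C\varepsilon^{2/3},\qquad|\nabla A|\le C\varepsilon^{1/2}. \tag{4}$$

(i) Let $b_2>c$ and $0<\nu<1/6$. Then (4) holds for all $t\ge0$ if $A_0$ has periods $L_x,L_y\le\exp(\varepsilon^{-\nu})$. Without periodicity it holds on the whole plane for $t\le\exp(\varepsilon^{-\nu})$.

(ii) Let $b_2<c$ and $0<\nu<1/2$. Then (4) holds for all $t\ge0$ if $L_x\le\varepsilon^{-1/2-\nu}$ and $L_y\le\exp(\varepsilon^{-\nu})$.

(iii) Let $b_2=c$. Then (4) holds for all $t\ge0$ if $L_x\le\varepsilon^{-21/20}$ and $L_y\le\varepsilon^{-4/3}$.

The length scales of PCII are $l_x\sim\varepsilon^{-1/2}$ and $l_y\sim\varepsilon^{-1}$ [6]. All three cases therefore allow $L_x/l_x$ and $L_y/l_y$ to diverge together, and (i) and (iii) allow this in square systems.

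We begin the proof with an *exact phase equation*. Write

$$A=\exp[(1+ic)\rho+i\theta-ict],\qquad u=\theta_x,\qquad v=\theta_y,$$

and put $g_j=b_j-c$ and $\kappa=1+c^2$. Note that $g_1>0$. Equation (1) becomes

$$\theta_t=D\theta_{yy}-g_1u^2-g_2v^2+R,\qquad R=-\varepsilon u_x+\mathcal M\rho, \tag{5}$$

$$\begin{aligned}\rho_t=1-e^{2\rho}+\sum_j\big[&(1-b_jc)\partial_j^2\rho-b_j\partial_j^2\theta-(\partial_j\theta)^2\\&-2(b_j+c)\partial_j\theta\,\partial_j\rho+(1-c^2-2b_jc)(\partial_j\rho)^2\big],\end{aligned} \tag{6}$$

where

$$\mathcal M=\kappa\sum_j(b_j\partial_j^2+h_j\partial_j),\qquad h_j=2\partial_j\theta+(b_j+c)\partial_j\rho .$$

We also use

$$\sigma=\varepsilon^{1/6},\qquad t_0=\sigma^{-4},\qquad\lambda=g_2/D,\qquad Z=e^{-\lambda\theta}.$$

Throughout, $\sigma$ is small. Constants, including those in $O(\cdot)$ and in the two-sided bound $\asymp$, are independent of $\sigma$, time, system size and initial data. The symbol $O(\sigma^\infty)$ means smaller than every power of $\sigma$.

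In cases (ii) and (iii), condition (3) forces zero winding along $x$. There an overbar denotes the $x$ average, and $\tilde f=f-\bar f$.

The main idea is to measure $u^2$ with the Cole-Hopf weight $Z$. The transverse nonlinearity then cancels exactly, and for $\lambda>0$ the longitudinal one becomes a quartic damping. The cancellation is the classical decrease of Fisher information under heat flow. The use of the Burgers nonlinearity as a source of coercivity goes back to [9,12].

First we need *derivative bounds*. The nonlinear terms in (5) and (6) are analytic and at least quadratic in $Y=(\nabla\theta,\nabla\rho,\rho)$. The linear part has the symbol

$$\begin{pmatrix}-k^2-cB&-\kappa B\\ B&-2-k^2+cB\end{pmatrix}.$$

Its eigenvalues are (2), its trace is negative, and its determinant is $2(Dk_2^2-\varepsilon k_1^2)+k^4+B^2$. Hence all modes decay at a rate of order $1+k^2$, except for the branch

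$$\Lambda_+=\varepsilon k_1^2-Dk_2^2-\tfrac12\kappa B^2+O(k^6)$$

near $k=0$.

Cut this branch off smoothly and rescale $k_1$ by $\tau^{-1/4}$ and $k_2$ by $\tau^{-1/2}$. Its propagator over a time $\tau$ is then bounded in the Schwartz class for $1\le\tau\le t_0$. Combined with the usual parabolic estimates for $\tau\le1$, this shows that a derivative $\partial^\alpha$ of the full propagator costs a factor $1/\omega_\alpha$ in the maximum norm, where

$$\omega_\alpha(\tau)=\min(\tau^{1/2},\tau^{1/4})^{\alpha_1}\,\tau^{\alpha_2/2}.$$

The entry of the propagator that maps $\theta$ to $\rho$ contains the factor $B$, and so does the $\rho$ component of the slow eigenvector. Thus the linear evolution of $Y$ is bounded by the initial value of $Y$, and a source in (5) or (6) acts on $Y$ with the extra factor $\tau^{-1/2}+\tau^{-1/4}$.

For any order $n$, the norm

$$|Y|_{(n)}=\sup_{0<\tau\le\tau_1}\sum_{\alpha_1+\alpha_2\le n}\omega_\alpha(\tau)\,|\partial^\alpha Y(t'+\tau)|_\infty$$

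controls products, since $\omega_{\alpha+\alpha'}=\omega_\alpha\omega_{\alpha'}$. Splitting Duhamel's integral at $\tau/2$ gives, for $1\le\tau_1\le t_0$,

$$|Y|_{(n)}\le C_n|Y(t')|_\infty+C_n\tau_1^{3/4}|Y|_{(n)}^2 .$$

The same estimate for differences makes the Duhamel map a contraction when $\tau_1^{3/4}|Y(t')|_\infty$ is small. Taking $t'=0$ and $\tau_1=t_0$, we get

$$|Y|\le C\sigma^6\quad(t\le t_0),\qquad|v_y(t_0)|\le C\sigma^8. \tag{7}$$

The rest is a continuity argument. Suppose that on an interval $[t_0,T]$, within the time range of the theorem,

$$|Y|\le\sigma^3,\qquad|v_y|\le\sigma^6. \tag{8}$$

We shall show that both bounds then hold with an extra factor $o(1)$, so that neither can ever be reached. Applying the contraction with $\tau_1$ a small multiple of $t_0$ gives, for $t_0/2\le t\le T$,

$$|\partial^\alpha Y|\le C_\alpha\sigma^{3+[\alpha]},\qquad[\alpha]=\alpha_1+2\alpha_2. \tag{9}$$

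Next we introduce the *weights*. Let $G_s(\xi)=(4\pi s)^{-1/2}e^{-\xi^2/4s}$, fix a point $a=(a_1,a_2)$, and put

$$w_0=Z\,G_{Ds}(y-a_2),\qquad s=\text{const}-t\ge t_0 .$$

By (5), $Z_t=DZ_{yy}+\lambda(g_1u^2-R)Z$. Integration by parts therefore yields

$$\frac{d}{dt}\int w_0f=\int w_0\big[\mathcal Tf+\lambda(g_1u^2-R)f\big],\qquad\mathcal T=\partial_t-D\partial_y^2+2g_2v\,\partial_y . \tag{10}$$

The cancellation mentioned above is the fact that $\mathcal Tu=-2g_1uu_x+R_x$.

We use $w=w_0\chi$ with three choices of $\chi$:

- (a) In case (i), $\chi=G_{g_1s'/\lambda}(x-a_1)$ with $s'=\text{const}-t\ge\sigma^{-9}$.
- (b) In case (i), $\chi=\sigma^3\operatorname{sech}[2\lambda\sigma^3(x-X(t))]$ with a moving center $X$.
- (c) In cases (ii) and (iii), $\chi=e^{-\mu\tilde\theta}$ with $0\le\mu\le1-\lambda$.

Integrals run over the plane in (a) and (b), even for periodic $A$. In (c) the $x$ integral is the average over one period. Set $Q=-(x-a_1)/(2g_1s')$ in (a) and $Q=0$ otherwise, and define

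$$\langle f\rangle=\frac{\int wf}{\int w},\qquad\|f\|^2=\langle f^2\rangle,\qquad U=u-Q,\qquad E=\|U\|^2,$$

$$N=\sigma^3+s^{-1/3}\le\sigma,\qquad p=\sigma^{12}+|Q_x| .$$

By (8),

$$|\nabla w|\le CNw,\qquad|w_{xx}|+|w_{yy}|\le C(|u_x|+N^2)w,\qquad|U|\le C\sigma^3, \tag{11}$$

except in the Gaussian tails $|y-a_2|>CNs$ and, for (a), $|x-a_1|>C\sigma^3s'$.

The factors multiplying the Gaussians have logarithmic gradient $O(\sigma^3)$. The first tail therefore has relative weight at most $C(1+\sigma^3\sqrt s)\,e^{-N^2s/C}$, where $N^2s\ge\sigma^6s+s^{1/3}$. The second is estimated in the same way, using $\sigma^6s'\ge\sigma^{-3}$. The tails thus contribute $O(\sigma^\infty)$ to all averages below, uniformly in $s$ and $s'$, and we omit them.

We shall repeatedly use an *interpolation inequality*. If $|\partial_j^nf|\le C_n\sigma^n$ for all $n\ge1$, then

$$\|\partial_jf\|\le\sigma^{1/2}\|f\|+O(\sigma^\infty). \tag{12}$$

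It also holds in the maximum norm and, for $\partial_x$, in the mean square over an $x$ period.

To prove it, let $e_n$ be the norm of $\partial_j^nf$. Integration by parts gives

$$e_n^2\le e_{n-1}e_{n+1}+C\sigma e_{n-1}e_n+O(\sigma^\infty).$$

For the maximum norm we use Landau's inequality $e_n^2\le2e_{n-1}e_{n+1}$ instead. Suppose $e_1>\sigma^{1/2}e_0$ and $e_1>\sigma^M$ for a fixed integer $M$. Induction gives $e_{n+1}\ge2^{-n}\sigma^{1/2}e_n$ for $n\le2M$. Then $e_{2M+1}\ge\sigma^{2M}/C$, which contradicts the hypothesis.

We can now show that the *amplitude is slaved* to the phase. Write (5) and (6) as $\theta_t=\Theta(\theta,\rho)$ and $\rho_t+2\rho=\Gamma(\theta,\rho)$. Look for $S=S_2+S_4+\dots+S_{2n}$, where $S_{2j}$ is a polynomial in the derivatives of $\theta$ with $2j$ derivatives in each monomial. With $S'$ the linearization in $\theta$, the equation

$$2S=\Gamma(\theta,S)-S'\,\Theta(\theta,S)$$

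determines the $S_{2j}$ recursively, starting from $S_2=-\frac12\sum_j[b_j\partial_j^2\theta+(\partial_j\theta)^2]$.

By (9), a monomial with $j$ derivatives is $O(\sigma^{j+2})$, so the truncation leaves a residual $O(\sigma^{2n})$. The difference $z=\rho-S$ obeys

$$z_t+2z=O(\sigma^3)z+\sum_{\alpha\ne0}O(1)\,\partial^\alpha z+O(\sigma^{2n}),$$

with a finite sum. By (12) the right side is $O(\sigma^{1/2}|z|_\infty+\sigma^{2n})$. Integrating from $t_0/2$ and using (12) again, we find that $z$ and its derivatives are $O(\sigma^{2n})$ for $t\ge t_0$. Since $n$ is arbitrary,

$$\rho=-\tfrac12(b_1u_x+b_2v_y)+\rho',\qquad\partial^\alpha\rho'=O(\sigma^{6+[\alpha]}). \tag{13}$$

In particular $|\rho|\le C(|u_x|+\sigma^6)\le C\sigma^4$ and $|\nabla\rho|\le C\sigma^5$. This improves (8) for the amplitude, and it shows that (8) implies (4). Differentiating $S$ with $n=6$ also gives, again with a finite sum,

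$$\big|\rho_x+\tfrac12b_1u_{xx}\big|\le C\sigma^3(|\nabla u|+|u_{xx}|)+C\sum_{[\alpha]\ge3}|\partial^\alpha u|+C\sigma^{12}. \tag{14}$$

The theorem now reduces to *two coarse bounds*. We shall find $0<\gamma\le1$ and $m\le\sigma^{3+\gamma}$ such that, on $[t_0,T]$,

$$\int u^2\,dx\,dy\le C\sigma^{3+\gamma}\quad\text{on every rectangle of size }\sigma^{-1}\times\sigma^{-2}, \tag{15}$$

$$|\theta(x,y',t')-\theta(x,y,t)|\le C(1+m|y-y'|)\quad\text{for }|t-t'|\le m^{-2}. \tag{16}$$

For $\lambda=0$, (16) is needed only at $t'=t$.

To see that these suffice, use the variables $(\sigma x,\sigma^2y)$. The function $u/\sigma^3$ has bounded derivatives of all orders by (9), and local $L^2$ norm $O(\sigma^{\gamma/2})$ by (15). Gagliardo-Nirenberg interpolation gives $\partial^\alpha u=O(\sigma^{3+[\alpha]+\gamma/3})$, which improves (8) for $u$. By (13),

$$R=-\tfrac12\kappa b_1^2u_{xxx}+O(\sigma^8). \tag{17}$$

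Hence $\psi=R-g_1u^2$ is $O(\sigma^{6+\gamma/3})$, and $\psi_y=O(\sigma^8)$ by (9) and (13).

For $\lambda\ne0$, apply Duhamel's formula to $Z_t=DZ_{yy}-\lambda\psi Z$ at fixed $x$, over a time $\tau=\sigma^{-6-\gamma/3}\le m^{-2}$. With (16) this gives

$$\frac{|Z_y|}{Z}\le C\big(\tau^{-1/2}+\sigma^{6+\gamma/3}\tau^{1/2}\big),\qquad\frac{|Z_{yy}|}{Z}\le C\big(\tau^{-1}+\sigma^{6+\gamma/3}\log\tau+\sigma^8\big).$$

In the second bound, one derivative is placed on $\psi Z$ during the last unit of time. If $t-\tau<t_0$, we start at $t_0$ and use (7) for the initial term. It follows that $v=o(\sigma^3)$ and $v_y=o(\sigma^6)$. For $\lambda=0$ the same calculation applies directly to $\theta_t=D\theta_{yy}+\psi$.

To derive (15) and (16) we must *estimate the remainder* $R$. Define the dissipation

$$\mathcal D=\|u_{xx}\|^2+\|u_y\|^2+\sigma\langle U^4\rangle .$$

Write "err" for a quantity whose modulus is at most $\eta\mathcal D+C_\eta(N^4E+p^2)$ for every fixed $\eta>0$, once $\sigma$ is small. Call a function $f$ *minor* if $\|f\|^2=\text{err}$, and *major* if $\|f\|^2\le C(\mathcal D+N^4E+p^2)$. The average of a minor function times a major one is err.

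Integration by parts and (11) give

$$\|U_x\|^2\le2\|U\|\|u_{xx}\|+CN^2E,\qquad\|UU_x\|^2\le C\|U^2\|\big(\sigma^3\|u_{xx}\|+N\|UU_x\|\big).$$

The second inequality implies $\|UU_x\|^2\le C\sigma\mathcal D$. Together with (12)–(14), these show that the following functions are minor:

$$N^2U,\quad N\nabla U,\quad N\nabla u,\quad UU_x,\quad Uu_x,\quad\rho U,\quad\partial^\alpha u\ \ ([\alpha]\ge3),\quad\rho_x+\tfrac12b_1u_{xx},\quad\rho_{xy}.$$

The functions $u_{xx}$, $u_y$ and $\rho_x$ are major.

Since $h_j=O(\sigma^3)$ and $\operatorname{div}h=O(|u_x|+\sigma^6)$, the adjoint of $\mathcal M$ with respect to $w$ is

$$\mathcal M^*f=\kappa\sum_jb_j\partial_j^2f+O(N)|\nabla f|+O(|u_x|+N^2)|f| .$$

We claim that

$$\langle UR_x\rangle=-\tfrac12\kappa b_1^2\|u_{xx}\|^2+\text{err},\qquad\langle U^2R\rangle=\text{err},\qquad E\langle R\rangle=\text{err}. \tag{18}$$

For the first claim, write

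$$\langle UR_x\rangle=-\varepsilon\langle Uu_{xx}\rangle+\langle\rho_x\mathcal M^*U\rangle+\kappa\langle U(\rho_x\partial_xh_1+\rho_y\partial_xh_2)\rangle .$$

Here $\mathcal M^*U-\kappa b_1u_{xx}$ is minor, so the middle term gives the stated dissipation. The other terms are err, because $\varepsilon U$, $U\partial_xh_1$ and $U\rho_y$ are minor and $\partial_xh_2$ is major.

For the second claim, write $\langle U^2R\rangle=-\varepsilon\langle U^2u_x\rangle+\langle\rho\mathcal M^*U^2\rangle$. Every term is a minor function times a major one, apart from a multiple of

$$\langle\rho U_x^2\rangle=-\langle\rho_xUU_x+\rho Uu_{xx}+\rho UU_xw_x/w\rangle,$$

and the right side has that form too.

The third claim follows from $E\le C\sigma^6$ and the first inequality in

$$|\langle R\rangle|=|\langle\rho\mathcal M^*1-\varepsilon u_x\rangle|\le C(\|u_x\|^2+N^4)\le C(\sigma E+N^4). \tag{19}$$

The last step uses (12) for $U$.

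We now come to *case (i)*. Take weight (a). Then

$$\langle f_x\rangle=\lambda\langle Uf\rangle,\qquad Q_t=-2g_1QQ_x,\qquad\chi_t/\chi=\frac1{2s'}-\lambda g_1Q^2 .$$

The first relation gives $\langle U(u^2-Q^2)_x\rangle=\frac23\lambda\langle U^4\rangle+\lambda\langle QU^3\rangle+Q_xE$. Using (10) with $f=\chi$ and $f=\chi U^2$, we obtain the exact identities

$$\frac d{dt}\log\int w=\lambda g_1E-\frac1{2s'}-\lambda\langle R\rangle, \tag{20}$$

$$\dot E=-\frac{\lambda g_1}3\langle U^4\rangle-\lambda g_1E^2+\frac{2E}{s'}-2D\|u_y\|^2+2\langle UR_x\rangle-\lambda\langle R(U^2-E)\rangle. \tag{21}$$

By (18) the dissipation absorbs all errors, which leaves

$$\dot E\le-\lambda g_1E^2+C(p+s^{-4/3})E+Cp^2 .$$

At $t_0$ we have $E\le Cp$, by (7) and the identity $\|Q\|^2=\langle Qu\rangle-Q_x/\lambda$. Moreover $p$ increases with $t$, and $\int s^{-4/3}dt\le1$. A large multiple of $p\exp(C\int s^{-4/3}dt)$ is therefore an upper barrier, and

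$$E\le C(\sigma^{12}+1/s'). \tag{22}$$

Let $F(a,s',s,t)=\log\int w$. Equations (19), (20) and (22) give, for $0\le\tau\le t-t_0$,

$$|F(a,s',s,t)-F(a,s'+\tau,s+\tau,t-\tau)|\le C(1+\tau/s'+\sigma^{12}\tau). \tag{23}$$

We turn this into a slope bound by doubling scales. The step is a Gaussian version of the logarithmic velocity bound for action minimizers due to Khanin, Khmelev and Sobolevskii [13], which was applied to the Kuramoto-Sivashinsky equation in [11].

Put $\Sigma(s,t)=\sup_a|\nabla_aF(a,s,s,t)|$ and $\tau=\min(s,t-t_0)$. As the logarithm of a Gaussian convolution of a positive function, $F(a,s,s,t)$ has Hessian at least $-C/s$ in $a$. A displacement of length $d$ along its gradient, combined with (23), gives

$$d\,\Sigma(s,t)-Cd^2/s\le d\,\Sigma(s+\tau,t-\tau)+C(1+\sigma^{12}s).$$

Optimizing in $d$, we find

$$\Sigma(s,t)\le\Sigma(s+\tau,t-\tau)+C(s^{-1/2}+\sigma^6). \tag{24}$$

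Set $m=\varepsilon^{1-\nu}$ and iterate (24) from $s_*=m^{-2}$. The iteration stops on reaching $t_0$, where $\Sigma\le C\sigma^6$ by (7). In a periodic system it also stops once $s\ge\max(L_x,L_y)^2$. Indeed, $Z$ is a periodic function times an exponential whose slope is fixed by the conserved winding and is $O(\sigma^6)$. For such $s$, the periodized Gaussian has logarithmic gradient $O(s^{-1/2})$.

In either situation $O(\varepsilon^{-\nu})$ steps suffice, so $\Sigma(s_*,t)\le Cm$. Define $W(a,t)=\exp F(a,s_*,s_*,t)$. The semigroup property of $G$ and (23) now imply

$$W(a',t)\le e^{Cm|a-a'|}W(a,t),\qquad e^{F(a,s',s,t')}\asymp W(a,t), \tag{25}$$

for $s,s'\in[s_*,6s_*]$ and $|t-t'|\le4s_*$.

The bound (22) says nothing about places where $Z$ is much smaller than its average $W$. We exclude such places by integrating along straight paths, as in the proof of the parabolic Harnack inequality [14]. With weight (b), Eqs. (10) and (19) give

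$$\frac d{dt}\log\int w=\lambda\big(g_1E-\dot X\langle u\rangle-\langle R\rangle\big)\ge-\frac{\lambda\dot X^2}{2g_1}-CN^4 .$$

Move $X$ uniformly from $a_1+\xi$ to $a_1$ during a time $4s_*$, ending at time $t$ with $s=t_0$. The time integral of $N^4$ is bounded. By (8), the $x$ average of $Z$ against $\chi$ is comparable to its value at $X$, and at the final time $\int w\asymp Z(a,t)$. Hence

$$Z(a,t)\ge C^{-1}e^{-\lambda\xi^2/(8g_1s_*)}\int Z(a_1+\xi,y,t-4s_*)\,G_{D(t_0+4s_*)}(y-a_2)\,dy .$$

Averaging over $\xi$ with $G_{2g_1s_*/\lambda}$ and using (25) gives $Z\ge W/C$. If $t<t_0+4s_*$, we keep $X$ fixed and go back only to $t_0$. There, by (7), all the averages involved are comparable to $Z(a,t_0)$, and the conclusion is the same.

Now take weight (a) with $s'=s_*$ and $s=t_0$ at time $t$. By (23) with $\tau=\min(s_*,t-t_0)$ we have $\int w\le CW$, and (22) gives $E\le Cm^2$. On the rectangle $|x-a_1|\le1/m$, $|y-a_2|\le\sigma^{-2}$ we have $|Q|\le Cm$ and $Z\ge W(a,t)/C$. So the mean of $Z$ over this rectangle is at most $CW$, and the mean of $u^2$ is at most $Cm^2$. This proves (15) with $\gamma=1-6\nu$.

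Choose a line $y=\text{const}$ in the rectangle on which both means obey the same bounds, up to a constant. By Cauchy-Schwarz, $\theta$ varies by $O(1)$ along it, so $Z\le CW$ there. The bound $|v|\le\sigma^3$ carries this to the center. Thus $Z\asymp W$, and (25) gives (16). Case (i) is proved.

In *cases (ii) and (iii)* we have $\lambda\le0$, and the weight $Z$ gives no damping. We restore the damping with weight (c), choosing $\mu=\beta-\lambda$ with

$$\beta=1\ \text{ in (ii)},\qquad\beta=\sigma^{2/3}\ \text{ in (iii)}.$$

Then $|\lambda|\le\mu\asymp\beta$ and $w_x=-\beta uw$. Replacing $L_x$ by a multiple if necessary, we may assume $L_x\ge\sigma^{-1}$. To the continuity assumption (8) we add

$$\mu^2L_x^2\,\overline{u^2}\le\delta^2, \tag{26}$$

where $\delta$ is a small constant. This holds strictly at $t_0$ by (7). It implies $\mu|\tilde\theta|\le\delta$, so $w$ and $w_0$ agree with the same $x$-independent weight up to factors $1+O(\delta)$.

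From (5),

$$\mathcal T\tilde\theta=-g_1(u^2-\overline{u^2})+g_2(\tilde v^2+\overline{\tilde v^2})+R-\bar R .$$

Let $\hat E=\int wu^2/\int w_0$, and let $\langle\cdot\rangle_0$ be the average with weight $w_0$. Equation (10) yields

$$\begin{aligned}\frac{\int w_0}{\int w}\frac{d\hat E}{dt}={}&-\frac{\beta g_1}3\langle u^4\rangle-g_1\big(\mu\langle u^2\overline{u^2}\rangle+\lambda\langle u^2\rangle_0E\big)-2D\|u_y\|^2\\&+2\langle uR_x\rangle-\beta\langle u^2R\rangle+\lambda\langle R\rangle_0E+\mu\langle u^2\bar R\rangle\\&+\big\langle4D\mu\tilde vuu_y-D\mu^2\tilde v^2u^2-\mu g_2(\tilde v^2+\overline{\tilde v^2})u^2\big\rangle .\end{aligned} \tag{27}$$

By Jensen's inequality in $y$, the bracket in the first line is at least $(\beta-C\delta\mu)E^2\ge\beta E^2/2$. Since $\tilde v_x=u_y$, we have $\tilde v^2\le L_x^2\overline{u_y^2}$. By (26), the last line is therefore at most $C\delta\|u_y\|^2$.

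The second line is covered by (18) and (19), except for its last term. For that term write

$$\bar R=\kappa\big[b_2\bar\rho_{yy}+\partial_y\overline{h_2\rho}-\overline{\rho\operatorname{div}h}\,\big]. \tag{28}$$

With $q^2=\overline{u_x^2}+\sigma^{12}$, Eq. (13) gives

$$\bar\rho=O(\sigma^6),\qquad\overline{h_2\rho}=O(\sigma^3q),\qquad\overline{\rho\operatorname{div}h}=O(q^2).$$

The function $qu$ is minor, because $\overline{u_x^2}\le\sigma^3\big(\overline{u_{xx}^2}\big)^{1/2}$. Moving the $y$ derivatives in (28) onto $wu^2$ then shows that $\langle u^2\bar R\rangle=\text{err}$.

Since $\beta\ge\sigma$, the dissipation again absorbs all errors, and

$$d\hat E/dt\le-\beta\hat E^2/C+C(\sigma^{12}+s^{-4/3})\hat E+C\sigma^{24}.$$

The barrier argument gives $\hat E\le C\sigma^{12}/\beta$. Ending with $s=t_0$, we obtain the same bound for the mean of $\overline{u^2}$ over any $y$ interval of length $\sigma^{-2}$. The integral in (15) is thus at most $CL_x\sigma^{10}/\beta$. This is $O(\sigma^4)$ in (ii) and $O(\sigma^{3+1/30})$ in (iii), so (15) holds.

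Interpolation in $y$ with (9) gives the pointwise bound

$$\overline{u^2}\le C_\eta\sigma^{12-\eta}/\beta\quad\text{for every }\eta>0. \tag{29}$$

The left side of (26) is therefore $O(\sigma^{6-12\nu-\eta})$ in (ii) and $O(\sigma^{1/15-\eta})$ in (iii). So (26) is improved as well, and only (16) remains.

In case (ii), put $F(a_2,s,t)=\log\int w_0$. By (10) and (19),

$$dF/dt=\lambda\langle g_1u^2-R\rangle_0=O(\sigma^{12}+s^{-4/3}).$$

Hence (23) holds without the term $\tau/s'$, for all $s\ge t_0$. The derivation of (24) and (25) applies in the single variable $y$, again with $m=\varepsilon^{1-\nu}$. For small $\gamma$ this is at most $\sigma^{3+\gamma}$, because $\nu<1/2$. Since $|\lambda\tilde\theta|\le\delta$, Eqs. (8) and (23) give $Z(x,y,t)\asymp e^{F(y,t_0,t)}\asymp W(y,t)$. This proves (16).

In case (iii), Eqs. (5), (12), (28) and (29) give

$$\bar\theta_t=D\bar\theta_{yy}+J_y+O(\sigma^{34/3-\eta}),\qquad J=\kappa\big(b_2\bar\rho_y+\overline{h_2\rho}\big),$$

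where $J$ and $J_y$ are $O(\sigma^6)$. For the periodic heat kernel, the $L^1$ norm of the first derivative has time integral $O(L_y)$. That of the second derivative, integrated over times larger than 1, is $O(\log(2+L_y))$. With $L_y\le\sigma^{-8}$ it follows that

$$|\bar v|\le C\sigma^{10/3-\eta}\le m,\qquad m=\sigma^{13/4}.$$

Let $\theta^\flat$ be the running mean of $\theta$ over an $x$ interval of length $\sigma^{-3}$. Then $|\theta-\theta^\flat|\le1$ by (8). By (29), the integral of $u^2$ over such an interval is at most $\sigma^5$. Together with (17) this gives $\theta^\flat_t=D\theta^\flat_{yy}+O(\sigma^8)$. Also $|\theta^\flat-\bar\theta|\le\sigma^{-2/3}$ by (26). Duhamel's formula over a time $\tau=\sigma^{-8}$, or back to $t_0$ if that is nearer, yields

$$|\theta^\flat_y|\le C\big(m+\sigma^{-2/3}\tau^{-1/2}+\sigma^8\tau^{1/2}\big)\le Cm .$$

This is (16) at equal times, and the proof of the theorem is complete. ∎

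The solutions covered by the theorem are not confined to quasi-1D motion. By (2), the unstable wave vectors fill a region of extent $\varepsilon^{1/2}\times\varepsilon$. When $L_x\gg l_x$ and $L_y\gg l_y$, the unstable manifold of the homogeneous oscillation therefore has dimension of order $\varepsilon^{3/2}L_xL_y$ and is tangent to oblique modes. Every orbit on it satisfies (3) at some time, so the entire manifold and its closure are free of defects. For the data (3) in these systems, the rate of defect creation is exactly zero. Even the short-lived bound pairs that Faller and Kramer observed further from threshold are absent.

Several questions remain open. We have proved the absence of defects that defines PC, but not the existence of a positive Lyapunov exponent, nor the attraction of random initial data reported in [6]. We have not computed $\varepsilon_0$, so the theorem does not locate the transition seen in the simulations. The exponents in (i)–(iii) are not claimed to be optimal, and we do not know whether the algebraic restrictions for $b_2\le c$ reflect a real effect. The isotropic case and the infinite plane at infinite time lie outside the present argument.
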